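# Soliton interactions of BD.I multicomponent NLS models with indefinite reductions. Blow-up criteria and generic global existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multicomponent nonlinear Schrödinger (MNLS) equations of BD.I type under Hermitian reductions of arbitrary signature. Asymptotically an $N$-soliton collision only shifts the solitons, but for indefinite signature the solution can blow up during the collision. For every $N$ and every signature we find a necessary and sufficient condition for the collision to be bounded uniformly in the positions and phases. The condition does not reduce to conditions on fewer than $N$ solitons. For Lorentzian signature it is a Nevanlinna–Pick problem in the future tube. For this signature and at least three components we also prove that almost every $N$-soliton solution is global, and that so is the solution with generic $H^1$ data of any size.

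**Keywords:** multicomponent nonlinear Schrödinger equations, reductions, soliton interactions, blow-up, Nevanlinna–Pick interpolation

## 1. INTRODUCTION

For special scattering lengths, one-dimensional Bose–Einstein condensates of spin $F=1$ and $F=2$ obey the MNLS equation [2, 3]

$$
iq_t+q_{xx}+2(q,\bar q)\,q-(q,q)\,\bar q=0 \tag{1}
$$

with $n=3$ and $n=5$ components. Here $q$ takes values in the complexification $V_{\mathbb C}$ of $V=\mathbb R^n$, and $(\cdot,\cdot)$ is a nondegenerate symmetric form on $V$, extended bilinearly. The equation is integrable and belongs to the BD.I series of symmetric spaces [4].

Let $k$ be the number of negative directions of the form. The condensates have $k=0$. The other values come from Hermitian $\mathbb Z_2$-reductions [5, 1], and we call $k=1$ *Lorentzian*. For $0<k<n$ the conserved mass $\int(q,\bar q)\,dx$ has no sign and gives no a priori bound.

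Gerdjikov, Kostov and Valchev [1] showed for $k=0$ that two solitons interact by shifting their positions and phases, and conjectured that the shifts are additive. Additivity was derived in [6], even for the unreduced system. These results concern $t\to\pm\infty$. They do not decide whether the solution survives the collision, and dressing for noncompact real forms can produce singularities [7, §11]. Solitons of the two mixed-sign cases with $n=3$ were analysed in [8]. For $n=2$, $k=1$, which is the unreduced AKNS system, global existence for small data is proved in [9]. To our knowledge, neither an exact $N$-soliton regularity criterion nor global existence for generic large data was known for $0<k<n$.

Sections 2 and 3 set up the Lax pair and the soliton solutions. Section 4 gives the exact criterion for all $N$, $n$, $k$ (Theorem 2) and its interpolation form for $k=1$ (Theorem 3). It also shows that for $k=1$, $n\ge3$ almost all collisions are regular (Theorem 4). Section 5 proves global existence in that case for generic data in $H^1$ (Theorem 5).

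## 2. The Lax pair and its reductions

Put $W_{\mathbb C}=\mathbb Ce_+\oplus V_{\mathbb C}\oplus\mathbb Ce_-$, where $e_\pm$ are isotropic and orthogonal to $V$, $(e_+,e_-)=1$ and $\bar e_+=e_-$. The real subspace $W$ also has $k$ negative directions. A subscript $V$ denotes the $V_{\mathbb C}$-component. Let $a\wedge b$ be the operator $v\mapsto(b,v)a-(a,v)b$, and set

$$
J=e_+\wedge e_-,\qquad Q_+=e_+\wedge q,\qquad Q_-=e_-\wedge\bar q,\qquad Q=Q_++Q_- .
$$

Then $Je_\pm=\pm e_\pm$ and $[Q_+,[Q_+,Q_-]]=e_+\wedge\big(2(q,\bar q)q-(q,q)\bar q\big)$. Hence (1) is the compatibility condition of

$$
\psi_x=(Q-i\lambda J)\psi,\qquad \psi_t=\big(i[J,Q_x]-i[Q_+,Q_-]+\lambda Q-i\lambda^2J\big)\psi . \tag{2}
$$

The vacuum solution is $e^{-i\theta J}$, where $\theta=\lambda x+\lambda^2t$. We write $f^\sharp(\lambda)=\overline{f(\bar\lambda)}$ and call $f$ *real* if $f^\sharp=f$.

In the coordinates of [1], a reduction with matrix $\operatorname{diag}(1,K_0,1)$ corresponds to $(q,q')=q^Ts_0q'$ and $\bar q=s_0K_0q^*$. The integer $k$ counts the negative eigenvalues of $K_0$. For example, $K_0=\operatorname{diag}(1,-1,1)$ gives the Lorentzian form of the $F=1$ model.

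A real vector $p$ is *causal* if $(p,p)\le0$. For $k=1$ choose coordinates with $(Y,Y)=|\vec Y|^2-Y_0^2$, and let $V^+=\{Y_0>|\vec Y|\}$ be the future cone. Then $(Y,p)<0$ for $Y\in V^+$ and $0\ne p\in\overline{V^+}$. Two orthogonal real null vectors are proportional.

If a real vector polynomial $P$ is causal on $\mathbb R$, then $|\vec P|\le|P_0|$ there. So $\deg P=\deg P_0$, and every real zero of $P_0$ is a zero of $P$. This gives a normalization that we use repeatedly.

**Lemma 1.** *Let $k=1$, and let $P\ne0$ be a real polynomial with values in $V$ or $W$ that is causal on $\mathbb R$. After dividing out its real zeros and possibly changing sign, $P$ has even degree, and $P(s)$ is a nonzero vector of the closed future cone for all real $s$.*

## 3. Soliton solutions

We use the Zakharov–Shabat dressing [12] with the ansatz of [1]. Fix distinct eigenvalues $\lambda_j=\mu_j+i\eta_j\in\mathbb C_+$ and polarizations $\nu_j\in V_{\mathbb C}$ with $(\nu_j,\nu_j)=1$, for $j=1,\dots,N$. Define isotropic vectors

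$$
\xi_j=w_je_++\sqrt2\,\nu_j-w_j^{-1}e_-,\qquad w_j=e^{\zeta_j},\qquad \zeta_j=-i(\lambda_jx+\lambda_j^2t)+\zeta_j^0 .
$$

The constants $\zeta_j^0\in\mathbb C$ are the positions and phases. Put $\lambda_{N+j}=\bar\lambda_j$ and $\xi_{N+j}=\bar\xi_j$, and form the antisymmetric $2N\times2N$ matrix

$$
M_{ab}=\frac{(\xi_a,\xi_b)}{\lambda_a-\lambda_b},\qquad M_{aa}=0 .
$$

Call a meromorphic $W_{\mathbb C}$-valued function *admissible* if it has no poles other than the $\lambda_a$, and near each $\lambda_a$

$$
f=\frac{c_a\xi_a}{\lambda-\lambda_a}+f_a+O(\lambda-\lambda_a),\qquad (f_a,\xi_a)=0 .
$$

This notion depends only on the lines $\mathbb C\xi_a$. It is preserved under multiplication by $\lambda$ and under $f\mapsto f^\sharp$, and it implies that $(f,f)$ is entire. An orthogonal matrix $G(\lambda)$ holomorphic at $\lambda_a$ turns the condition for $\xi_a$ into the condition for $G(\lambda_a)\xi_a$, because $(G'\xi_a,G\xi_a)=0$.

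The admissible functions vanishing at infinity are the sums $\sum c_a\xi_a/(\lambda-\lambda_a)$ with $Mc=0$. Therefore

$$
\det M=0\iff\text{there is a real admissible }f\ne0\text{ with }f(\infty)=0 . \tag{3}
$$

Every such $f$ has $(f,f)\equiv0$ by Liouville's theorem.

If $M$ is invertible, the dressing factor is

$$
u(\lambda)v=v+\sum_a\frac{(\xi_a,v)X_a}{\lambda-\lambda_a},\qquad \sum_bM_{ab}X_b=-\xi_a . \tag{4}
$$

The linear system says that $u(\lambda)\xi_a$ vanishes at $\lambda_a$. Hence $uu^T$ has no poles, so $u$ is orthogonal. Also $uf$ is entire for admissible $f$, and the columns of $u^{-1}=u^T$ are admissible. Thus $uf$ is entire exactly when $f$ is admissible. Together with $u(\infty)=I$, this property determines $u$.

Write $u=I+u^{(1)}/\lambda+\cdots$. By the usual dressing argument [12, 1], $ue^{-i\theta J}$ solves (2) with $Q=i[J,u^{(1)}]$. So

$$
q=-i\sum_a(\xi_a,e_-)(X_a)_V \tag{5}
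$$

solves (1) wherever $\det M\ne0$. For $N=1$ it is

$$
q_{\rm 1s}(\eta,\nu;\zeta)=\frac{\sqrt2\,\eta\,\big(e^{\zeta}\bar\nu+e^{-\bar\zeta}\nu\big)}{\cosh(2\operatorname{Re}\zeta)+(\nu,\bar\nu)},
$$

which is regular exactly when $(\nu,\bar\nu)>-1$.

We let each $w_j$ range over the Riemann sphere $\mathbb P^1$, with $\mathbb C\xi_j=\mathbb Ce_+$ at $w_j=\infty$ and $\mathbb C\xi_j=\mathbb Ce_-$ at $w_j=0$. Then (5) defines a real-analytic function $q(w)$ on the open set $\mathcal R\subset(\mathbb P^1)^N$ where $M$ is invertible. We write $\mathcal R_S$ and $q_S$ for the same objects built from a subset $S$ of the solitons.

Suppose that $w_j=\infty$ for $j\in A$ and $w_j=0$ for $j\in B$, and let $S$ be the set of remaining indices. Put

$$
b_j(\lambda)=\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j},\qquad d=\prod_{j\in A}b_j\prod_{j\in B}b_j^{-1}.
$$

Multiplication by $d^J=\operatorname{diag}(d,I,d^{-1})$ turns admissibility into holomorphy at the eigenvalues indexed by $A\cup B$ and at their conjugates. For $j\in S$ it replaces $w_j$ by $d(\lambda_j)w_j$. By (3) the two systems are singular together, and otherwise $u=u_Sd^J$. Since $d^J$ commutes with $J$, we obtain:

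**Lemma 2.** *In this situation $w\in\mathcal R$ if and only if $w'=(d(\lambda_j)w_j)_{j\in S}\in\mathcal R_S$, and then $q(w)=q_S(w')$. In particular the corners $\{0,\infty\}^N$ lie in $\mathcal R$, and $q=0$ there.*

As $x\to\pm\infty$, the point $w(x,t)$ tends to a corner exponentially. So $q(\cdot,t)$ is a Schwartz function whenever $\det M$ has no zero at time $t$.

Next we check that a zero $(x_0,t_0)$ of $\det M$ is a true singularity. The function $q(\cdot,t_0)$ is meromorphic, since $\det M$ is analytic in $x$ and nonzero for large $x$. Suppose it is bounded near $x_0$. The equation $u_x=(Q-i\lambda J)u+i\lambda uJ$ then bounds $u$ on small circles around the poles, so the $X_a$ stay bounded as $x\to x_0$. Hence the linear system in (4) is solvable at $x_0$, and $\sum c_a\xi_a=0$ for every $c\in\ker M$.

This means that every admissible $f$ vanishing at infinity is $O(\lambda^{-2})$. Applying this to $\lambda f,\lambda^2f,\dots$ gives $f=0$, contrary to (3). With Fatou's lemma we conclude:

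**Lemma 3.** *If $\det M(x_0,t_0)=0$, then $q(\cdot,t_0)$ has a pole at $x_0$, and $\|q(\cdot,t)\|_{L^p}\to\infty$ as $t\to t_0$ for every $1\le p\le\infty$.*

## 4. $N$-soliton interactions

The classical approach compares the limits of an $N$-soliton solution as $t\to\pm\infty$ [1, 6]. For mixed signs one must also control finite times. Regularity conditions for particular mixed-sign solitons can be found in [8, 10]. We first recover the asymptotics and then treat finite times for all $N$.

### 4.1 Asymptotics

Assume that the $\mu_j$ are distinct and that each soliton is regular. By Lemma 2, $\mathcal R$ contains the compact set $\mathcal E$ on which at most one $w_j$ differs from $0$ and $\infty$. So $q(w)$ is Lipschitz near $\mathcal E$.

We have $\operatorname{Re}\zeta_j=\eta_j(x+2\mu_jt)+\mathrm{const}$. For small $\delta>0$ and large $|t|$, at most one index $j$ satisfies $|\operatorname{Re}\zeta_j|<\delta|t|$. If there is one, then $\operatorname{Re}\zeta_l$ has the sign of $(\mu_l-\mu_j)t$ for $l\ne j$. Thus $w(x,t)$ is within $O(e^{-\delta|t|})$ of a point of $\mathcal E$ at which Lemma 2 gives a single shifted soliton. If there is none, $w(x,t)$ is that close to a corner. A one-soliton term with $|\operatorname{Re}\zeta_l|\ge\delta|t|$ is itself $O(e^{-\delta|t|})$. This proves:

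**Theorem 1.** *Let the $\mu_j$ be distinct and $(\nu_j,\bar\nu_j)>-1$. Then the singular points of the $N$-soliton solution form a compact, possibly empty, set. As $t\to\pm\infty$, uniformly in $x$,*

$$
q=\sum_jq_{\rm1s}(\eta_j,\nu_j;\zeta_j\pm\Delta_j)+O(e^{-\delta|t|}),\qquad \Delta_j=\sum_{l\ne j}\operatorname{sgn}(\mu_l-\mu_j)\ln b_l(\lambda_j).
$$

The shifts are those of [1, 6]. We need the theorem because it shows that any singularity is created by the collision.

### 4.2 The criterion for all reductions

Fix the $\lambda_j$ and $\nu_j$, now with no assumption on the velocities. For $c\in\mathbb C^N$ define a curve in $V$ by

$$
p_c(s)=\operatorname{Re}\sum_{j=1}^N\frac{c_j\nu_j}{s-\lambda_j},\qquad s\in\mathbb R .
$$

It vanishes identically only for $c=0$. Put $\Pi_S(\lambda)=\prod_{j\in S}(\lambda-\lambda_j)(\lambda-\bar\lambda_j)$, and write $\Pi$ when $S$ contains all indices. We compare three properties.

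- **(a)** The $N$-soliton solutions are regular and bounded uniformly in $x$, $t$ and all positions and phases.
- **(b)** No subset of the solitons gives a singular solution, for any positions and phases.
- **(c)** There is no $c\ne0$ such that $p_c(s)$ is causal for all real $s$.

Assume (c), and let $w$ be any point of $(\mathbb P^1)^N$. A function $f$ as in (3) has the form $f=he_++p_c+\bar he_-$ on the real axis. The identity $(f,f)=0$ reads $(p_c,p_c)=-2|h|^2$. So $c=0$, then $h=0$, and $f=0$. Hence $\mathcal R=(\mathbb P^1)^N$, and (a) follows by compactness.

Assume that (b) fails for a subset $S$. By Lemma 3, $q_S$ is unbounded. By Lemma 2, $q$ is unbounded on $\mathcal R$, and therefore on its dense subset where all $w_j\ne0,\infty$. So (a) fails.

Finally, assume that (c) fails for some $c$, and let $S=\{j:c_j\ne0\}$. Then $P=\Pi_Sp_c$ is a real polynomial of degree at most $2|S|-1$. For $j\in S$ we have $P(\lambda_j)=\sqrt2\,g_j\nu_j$ with $g_j\ne0$. The polynomial $-(P,P)$ is nonnegative on $\mathbb R$, so it factors as $2hh^\sharp$ with $\deg h\le2|S|-1$. The polynomial

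$$
R=he_++P+h^\sharp e_-
$$

is real and satisfies $(R,R)=0$. Since $h(\lambda_j)h^\sharp(\lambda_j)=-g_j^2$, we have $R(\lambda_j)=g_j\xi_j$ with $w_j=h(\lambda_j)/g_j\ne0$.

The function $f=R/\Pi_S$ is null, vanishes at infinity, and has nonzero residues along the $\xi_a$. The residues of $(f,f)=0$ give $(f_a,\xi_a)=0$, so $f$ is admissible for $S$. By (3), these $w_j$ give a singular solution, and (b) fails. We have proved:

**Theorem 2.** *For every $N$, $n$ and $k$, properties (a), (b) and (c) are equivalent.*

For $k=0$ there are no nonzero causal vectors, so (a) always holds.

### 4.3 The Lorentzian reduction

For $k=1$, condition (c) has a dual form. Let $\mathcal T=V+iV^+$ be the future tube. Let $\mathcal F$ be the convex set of holomorphic maps $\mathbb C_+\to\mathcal T$ whose image is relatively compact in $\mathcal T$. Consider:

- **(d)** There is $F\in\mathcal F$ with $(F(\lambda_j),\nu_j)=0$ for $j=1,\dots,N$.

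Suppose that (d) holds and that some $p_c\ne0$ is causal. Apply Lemma 1 to $\Pi p_c$. We obtain a future-directed polynomial $P$ of degree at most $2N-2$ with $P(\lambda_j)\in\mathbb C\nu_j$. The function $(F,P)/\Pi$ is holomorphic in $\mathbb C_+$, bounded, and $O(\lambda^{-2})$. Its integral over $\mathbb R$ therefore vanishes. But the imaginary part of this integral is

$$
\int_{\mathbb R}\frac{(\operatorname{Im}F(s),P(s))}{\Pi(s)}\,ds<0 .
$$

So (d) implies (c).

For the converse we use a separation argument of the kind familiar in interpolation theory [15]. If (d) fails, the convex set of vectors $\big((F(\lambda_j),\nu_j)\big)_j\in\mathbb C^N$, $F\in\mathcal F$, omits the origin. Hence there is $c\ne0$ with

$$
\operatorname{Re}\sum_jc_j(F(\lambda_j),\nu_j)\ge0\qquad\text{for all }F\in\mathcal F .
$$

Take $F=Y/(s-i\epsilon-\lambda)+i\epsilon Y$ with $Y\in V^+$ and $s\in\mathbb R$, and let $\epsilon\downarrow0$. This gives $(Y,p_c(s))\ge0$ for all $Y\in V^+$. So $p_c$ is causal and (c) fails.

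Condition (d) can be written as a linear matrix inequality. Choose traceless, anticommuting Hermitian involutions $\gamma_1,\dots,\gamma_{n-1}$ and put $\gamma(Y)=Y_0I+\sum Y_i\gamma_i$. For real $Y$, $\gamma(Y)$ is positive definite exactly when $Y\in V^+$. Consider:

- **(e)** There are $F_j\in V_{\mathbb C}$ with $(F_j,\nu_j)=0$ such that the block matrix $\Big[\dfrac{\gamma(F_j)-\gamma(F_l)^\dagger}{\lambda_j-\bar\lambda_l}\Big]_{j,l=1}^N$ is positive definite.

By the matrix Nevanlinna–Pick theorem [15], this matrix is positive definite exactly when $G(\lambda_j)=\gamma(F_j)$ for some holomorphic $G$ whose image is relatively compact in $\{\operatorname{Im}G>0\}$. Given $F$ as in (d), take $G=\gamma(F)$. Given $G$, let the components of $F$ be the normalized traces of $G$ and of the $\gamma_iG$. This linear map is a left inverse of $\gamma$ and sends positive definite matrices into $V^+$. Thus:

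**Theorem 3.** *For $k=1$ and all $N$ and $n$, properties (a)–(e) are equivalent.*

### 4.4 Two solitons, and a genuine $N$-body effect

Condition (c) depends only on the real subspace spanned by the $\operatorname{Re}\nu_j$ and $\operatorname{Im}\nu_j$. We can therefore apply Theorem 3 inside a Lorentzian plane of any $V$. On such a plane we use coordinates with $(Y,Y)=Y_+Y_-$ and $V^+=\{Y_+>0>Y_-\}$.

Take $N=2$ with real polarizations, and put $\alpha=(\nu_1,\nu_2)$. The signs of the $\nu_j$ do not affect (c), so let $\alpha\ge0$. Write $p_c=r_1\nu_1+r_2\nu_2$. If $\alpha\le1$, causality forces $r_1=-r_2$. These functions have different poles, so both vanish and (c) holds.

If $\alpha>1$, write $\nu_j=(e^{\chi_j},e^{-\chi_j})$, so that $\alpha=\cosh(\chi_1-\chi_2)$. With $F=(f,-g)$, condition (d) asks for self-maps $f,g$ of $\mathbb C_+$, with relatively compact images, such that $f(\lambda_j)=e^{2\chi_j}g(\lambda_j)$.

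Let $d_{12}$ be the distance from $\lambda_1$ to $\lambda_2$ in the metric $|d\lambda|/\operatorname{Im}\lambda$. The function $\ln|\lambda|$ is 1-Lipschitz in this metric, and $f,g$ strictly decrease distances. Hence (d) implies $|\chi_1-\chi_2|<d_{12}$. Conversely, under this inequality the two-point problems $f(\lambda_j)=ie^{\chi_j}$ and $g(\lambda_j)=ie^{-\chi_j}$ have such solutions. Inserting the formula for $\cosh d_{12}$, we get:

**Corollary 1.** *In any signature, two solitons with real polarizations are regular for all positions and phases if and only if*

$$
|(\nu_1,\nu_2)|<1+\frac{|\lambda_1-\lambda_2|^2}{2\eta_1\eta_2}. \tag{6}
$$

In particular, for every $0<k<n$ some Schwartz solutions of (1) blow up in finite time.

The shifts in Theorem 1 are sums over pairs, so one might expect regularity to be decided by pairs as well. It is not. Let $A,B$ be real polynomials of degree $N-1$ with simple, strictly interlacing real zeros. In a Lorentzian plane put

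$$
\nu_j=i\left(\frac{A(\lambda_j)}{B(\lambda_j)},\,-\frac{B(\lambda_j)}{A(\lambda_j)}\right).
$$

The curve $(A^2,-B^2)/\Pi$ is causal and of the form $p_c$. So (c) fails for the $N$ solitons.

Suppose (c) also fails for a subset $S$ of $N-1$ of them. Lemma 1 gives polynomials $p_1,p_2\ge0$ of degree at most $2N-4$, not both zero, with $(p_1,-p_2)(\lambda_j)\in\mathbb C\nu_j$ for $j\in S$. Then

$$
\sigma=\frac{p_1B^2-p_2A^2}{\Pi_S}
$$

is a polynomial of degree at most $2N-4$. It is nonnegative at the zeros of $A$ and nonpositive at the zeros of $B$. Its divided difference over these $2N-2$ points vanishes, and by interlacing all terms of that divided difference have the same sign. So $\sigma$ vanishes at all these points, and $\sigma\equiv0$. Then $A^2$ divides $p_1$ and $B^2$ divides $p_2$, which forces $p_1=p_2=0$. This contradiction and Theorem 2 give:

**Corollary 2.** *Let $0<k<n$ and $N\ge2$. For any distinct eigenvalues there are polarizations such that every $N-1$ of the solitons satisfy (a), while all $N$ together blow up for suitable positions and phases.*

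### 4.5 Generic collisions

We now ask how often blow-up occurs. Generic regularity of the solitons of a different matrix NLS equation was argued by counting equations in [11, §6.3.5]. Here the count is made through (3).

Let $k=1$ and fix the eigenvalues. The isotropic lines in $W_{\mathbb C}$ form a manifold $\mathcal Q$ of real dimension $2n$. Let $\Sigma\subset\mathcal Q^N$ be the set where $M$ is singular.

At a point of $\Sigma$, take $f$ as in (3) and let $S$ index its poles in $\mathbb C_+$. Divide $\Pi_Sf$ by the greatest common divisor of its components. The result is a real null polynomial $R$ without zeros, with $R(\lambda_j)\in\mathbb C\xi_j$ for $j\in S$. By Lemma 1 its degree $r$ is even, so $r\le2|S|-2$.

At such an $R$, the map $\delta R\mapsto(R,\delta R)$ sends vector polynomials of degree $\le r$ onto scalar polynomials of degree $\le2r$. Indeed, two generic linear combinations of the components of $R$ are coprime and of degree $r$, and Bézout's identity applies. Modulo scaling, these $R$ therefore form a manifold of dimension

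$$
(n+2)(r+1)-(2r+1)-1=n(r+1)\le n(2|S|-1).
$$

The lines with $j\notin S$ add $2n(N-|S|)$ dimensions. So $\Sigma$ is covered by finitely many smooth images of manifolds of dimension at most $2nN-n$. The flow in $x$ and $t$ adds at most two more. Hence:

**Theorem 4.** *Let $k=1$ and $n\ge3$. For fixed eigenvalues, the polarizations, positions and phases for which the $N$-soliton solution is singular somewhere form a set of codimension at least $n-2$. In particular, almost every $N$-soliton solution is global.*

This fails for $2\le k<n$. For $N=2$ the Pfaffian of $M$ is

$$
\operatorname{Pf}M=\frac{|(\xi_1,\xi_2)|^2}{|\lambda_1-\lambda_2|^2}-\frac{|(\xi_1,\bar\xi_2)|^2}{|\lambda_1-\bar\lambda_2|^2}+\frac{(\xi_1,\bar\xi_1)(\xi_2,\bar\xi_2)}{4\eta_1\eta_2},
$$

and it is positive for large $x$. Take orthonormal vectors $E_1,E_2,E_3$ of signs $+,-,-$. Choose $\alpha>1$ so large that $(\nu_1,\nu_2)=\alpha$ violates (6), and put

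$$
\nu_1=E_1,\qquad \nu_2=\alpha E_1+\sqrt{\alpha^2-1+\epsilon^2}\,E_2+i\epsilon E_3 .
$$

For $\epsilon=0$, Corollary 1 gives a zero of $\operatorname{Pf}M$. The only scalar product that depends on $\epsilon$ is $(\nu_2,\bar\nu_2)=1-2\epsilon^2$. So for small $\epsilon>0$ the Pfaffian is negative at that point, while each soliton is still regular. A change of sign survives small changes of all parameters. Thus *for $2\le k<n$ an open set of two-soliton collisions blows up.*

## 5. The scattering problem and generic global existence

We now extend Theorem 4 to general initial data. Throughout this section $k=1$ and $n\ge3$. For $k=0$ the inverse problem is always solvable, by a vanishing lemma [14]. We replace that lemma by a count of codimensions, in the spirit of the Birkhoff stratification of loop groups and its real forms [16].

Since $H^1(\mathbb R)$ is an algebra, (1) is locally well posed in $H^1$. The set $\mathcal U(t_*)$ of data whose solution exists on $[-t_*,t_*]$ is open. Schwartz data remain Schwartz, and a solution continues as long as it is bounded in $L^\infty$. We shall show that every $q_0\in C_c^\infty$ lies in the closure of $\mathcal U(t_*)$.

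### 5.1 The $\bar\partial$-problem

Let $q$ be the local solution with data $q_0$. Let $\Phi$ be the solution of (2), entire and real in $\lambda$, that at $t=0$ equals $e^{-i\lambda xJ}$ to the right of the support of $q_0$. To the left of the support it equals $e^{-i\lambda xJ}T(\lambda)^{-1}$, where $T$ is the scattering matrix. Its generalized Gauss decomposition is

$$
T=\exp(\rho\wedge e_-)\operatorname{diag}(a,\mathbf m_2,a^{-1})\exp(\tau\wedge e_+).
$$

We use three standard facts of direct scattering in the closed upper half-plane ([1, §3], [13]).

1. As $\lambda\to\infty$, $a\to1$ and $\mathbf m_2\to I$. Where $a\ne0$, $\rho$ and $\mathbf m_2$ are holomorphic and $\mathbf m_2$ is invertible.
2. In horizontal strips, $\rho$ and its derivatives decay faster than any power. These estimates, and those of item 1, are locally uniform and can be differentiated when $q_0$ varies in a finite-dimensional subspace of $C_c^\infty$.
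3. While $q$ exists, $\chi^+=\Phi\exp(\rho\wedge e_-)$ is a fundamental analytic solution. It satisfies $\chi^+e^{i\theta J}=I+m^{(1)}/\lambda+O(\lambda^{-2})$, with $Q=i[J,m^{(1)}]$.

Put $y(\lambda)=\operatorname{Im}\lambda\,\sqrt{1+(\operatorname{Re}\lambda)^2}$. Choose $K$ so large that $|a|>1/2$ for $y\ge K/2$. Let $\beta$ be a smooth function of $y$, equal to $0$ for $y\le K$ and to $1$ for $y\ge2K$. In the upper half-plane define

$$
m=\Phi\exp(\beta\rho\wedge e_-)\,e^{i\theta J},\qquad \omega=(\bar\partial\beta)\,e^{i\theta}\rho\wedge e_-,
$$

and extend both to $\mathbb C$ as real functions. Then $\bar\partial m=m\omega$.

For $0\le y\le2K$ we have $|e^{i\theta}|\le e^{4K|t|}e^{-x\operatorname{Im}\lambda}$. Hence $m=I+m^{(1)}/\lambda+O(\lambda^{-2})$, and $\omega$ is a Schwartz function on $\mathbb C$. Note that $\omega$ is defined for all $(x,t)$, whether or not $q$ exists at time $t$.

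The operator $D=\bar\partial+\omega$ is thus a smooth $\bar\partial$-operator on the trivial bundle with fibre $W_{\mathbb C}$ over the sphere. Let $\mathcal H_r$ be the space of solutions of $Df=0$ with $f=O(\lambda^r)$ at infinity. Since $\omega$ is antisymmetric, the scalar product of two solutions is entire. The Riemann–Roch theorem and Serre duality give the following:

> On sections of growth $O(\lambda^r)$, $D$ is Fredholm of index $(n+2)(r+1)$. Its kernel is $\mathcal H_r$, and its cokernel is dual to $\mathcal H_{-r-2}$ under the pairing $\int_{\mathbb C}(\cdot,\cdot)\,dA$.

Call $(x,t)$ *singular* if $\mathcal H_{-1}\ne0$.

While $q$ exists, $m^{-1}$ solves $m^{-1}=I-\bar\partial^{-1}(\omega m^{-1})$. As $x\to+\infty$, $\omega\to0$ in $L^1\cap L^\infty$, uniformly for $|t|\le t_*$. The Neumann series then bounds $m^{(1)}$, and hence $q$, for $x\ge x_*$. Applying the same argument to $q(-x,t)$ and increasing $x_*$, we bound $q$ for $x\le-x_*$. The same $K$ and $x_*$ serve for all data near $q_0$ in a given finite-dimensional subspace of $C_c^\infty$.

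Suppose the rectangle $\Omega=[-x_*,x_*]\times[-t_*,t_*]$ has no singular point. Then $D$ is invertible for $r=-1$, uniformly on $\Omega$. This bounds $m^{(1)}$ on the part of $\Omega$ where $q$ exists. So $q$ is bounded, and we obtain:

**Lemma 4.** *If $\Omega$ contains no singular point, the data belong to $\mathcal U(t_*)$.*

### 5.2 Variations of the potential

Fix $(x,t)$. A variation $\delta q\in C_c^\infty$ of $q_0$ produces a variation $\delta\omega$. Suppose that $Z(\lambda)\in so(W_{\mathbb C})$ satisfies

$$
\bar\partial Z+[\omega,Z]=0,\qquad Z=O(\lambda^{-2}), \tag{7}
$$

and that $\int\operatorname{tr}(\delta\omega\,Z)\,dA=0$ for all $\delta q$. We claim that $Z=0$. For $t=0$ this holds because $mZm^{-1}$ is entire and decays. So let $t\ne0$.

Split $Z=Z_++Z_0+Z_-$ according to the eigenvalues of $\operatorname{ad}J$, and write $Z_+=e_+\wedge Y$. In $\mathbb C_+$, (7) reads

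$$
\bar\partial Z_+=0,\qquad \bar\partial Z_0=-[\omega,Z_+],\qquad \bar\partial Z_-=-[\omega,Z_0]. \tag{8}
$$

Take $\delta q$ supported in $(-\infty,x_1)$, where $x_1$ lies to the left of the support of $q_0$. Since $Qe_+=-\bar q$, first-order perturbation theory gives

$$
\delta T\,e_+=Tv,\qquad v(\lambda)=-\int e^{-i\lambda x'}\,\overline{\delta q(x')}\,dx' .
$$

By the Gauss decomposition, $\delta\rho=a^{-1}\mathbf m_2v$. So $\delta\omega$ is antilinear in $\delta q$ on $\mathbb C_+$ and linear on $\mathbb C_-$, and the integrals over the two half-planes vanish separately. Also $\operatorname{tr}\big((\delta\rho\wedge e_-)Z\big)=2(\delta\rho,Y)$. Therefore

$$
\int_{\mathbb C_+}(\bar\partial\beta)\,H\,e^{i\lambda\sigma}\,dA=0\quad\text{for all }\sigma>0,\qquad H=e^{i\theta-i\lambda x_1}a^{-1}\mathbf m_2^TY .
$$

The function $H$ is holomorphic for $y>K/2$. The support of $\bar\partial\beta$ has width $O(|\lambda|^{-1})$, and there $\bar\partial\beta=O(\lambda)$ and $H=O(\lambda^{-2})$. So $H\bar\partial\beta\in L^1\cap L^\infty$, and its Cauchy transform $C(z)$ is bounded.

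For $\operatorname{Im}z<0$ we have $(\lambda-z)^{-1}=-i\int_0^\infty e^{i\sigma(\lambda-z)}d\sigma$, so $C(z)=0$ there. Extend $\beta H$ by zero. Then $\beta H-C$ is entire and vanishes in $\mathbb C_-$, so it vanishes identically. Hence $H$ is bounded on the half-plane $\operatorname{Im}\lambda\ge2K$.

Because of the factor $e^{i\lambda^2t}$, $H$ decays like a Gaussian along a ray inside this half-plane. The Phragmén–Lindelöf theorem gives $H=0$. Thus $Z_+=0$ in $\mathbb C_+$.

The same argument for $Z^\sharp$ gives $Z_-=0$ in $\mathbb C_-$. By (8) and its mirror image, $Z_0$ is entire, and so $Z_0=0$. Then $Z_-$ is holomorphic in $\mathbb C_+$ and vanishes on $\mathbb R$, so $Z_-=0$. Likewise $Z_+=0$, and the claim follows.

The solutions of (7) form a finite-dimensional space, so at each point finitely many variations suffice. Injectivity of a Fredholm operator is an open condition, and $\Omega$ is compact. We obtain:

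**Lemma 5.** *There are $\delta q_1,\dots,\delta q_L\in C_c^\infty$ with the following property for the data $q_0+\sum\epsilon_l\,\delta q_l$, for all small $\epsilon\in\mathbb R^L$ and all $(x,t)\in\Omega$. If $Z$ solves (7) and $\int\operatorname{tr}(Z\,\partial\omega/\partial\epsilon_l)\,dA=0$ for all $l$, then $Z=0$.*

### 5.3 The codimension of the singular set

Let $(x,t,\epsilon)$ be a singular point of this family. The space $\mathcal H_{-1}$ is spanned by real solutions, and all their scalar products vanish by Liouville's theorem. On $\mathbb R$ they are therefore mutually orthogonal null vectors of the Lorentzian space $W$, and so they are proportional there. By the identity theorem, $f\wedge g\equiv0$ for all $f,g\in\mathcal H_{-1}$.

Let $\kappa\ge1$ be maximal with $\mathcal H_{-\kappa}\ne0$. Two elements of $\mathcal H_{-\kappa}$ have proportional leading coefficients at infinity. By maximality, this space is spanned by a single real solution $f_0$.

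The solution $f_0$ has no finite zero, since dividing it out would raise $\kappa$. So $f_0(s)$ stays in one half of the null cone for real $s$. It behaves like $v_0s^{-\kappa}$ at both ends of the real axis, with the same $v_0\ne0$. Hence $\kappa$ is even, and $\kappa\ge2$.

For $r=-\kappa$, the operator $D$ has a one-dimensional kernel and a cokernel of dimension $(n+2)(\kappa-1)+1$. The Lyapunov–Schmidt reduction gives a smooth map $\Gamma$ from a neighbourhood of $(x,t,\epsilon)$ to this cokernel, which vanishes exactly where $\mathcal H_{-\kappa}\ne0$. Its differential at our point sends a variation of the parameters to the class of $\delta\omega\,f_0$.

Suppose $g\in\mathcal H_{\kappa-2}$ annihilates the image of this differential. Then $Z=f_0\wedge g$ solves (7), and $\operatorname{tr}(\delta\omega\,Z)=2(\delta\omega\,f_0,g)$. Lemma 5 gives $Z=0$. So $g$ is $f_0$ times a polynomial of degree at most $2\kappa-2$. The complex span of the image therefore has dimension at least

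$$
(n+2)(\kappa-1)+1-(2\kappa-1)=n(\kappa-1)\ge n\ge3 .
$$

In particular, the real rank of $d\Gamma$ is at least three.

Thus the singular points with a given $\kappa$ lie locally in a submanifold of codimension three in $\mathbb R^{2+L}$. Countably many such submanifolds cover all singular points. Their projections to $\mathbb R^L$ have measure zero. So for almost every small $\epsilon$ the rectangle $\Omega$ has no singular point.

By Lemma 4, $q_0$ lies in the closure of $\mathcal U(t_*)$. Hence $\mathcal U(t_*)$ is open and dense in $H^1$. Intersecting over integers $t_*$ and applying Baire's theorem, we arrive at:

**Theorem 5.** *Let $k=1$ and $n\ge3$. The initial data for which (1) has a global solution $q\in C(\mathbb R;H^1)$ form a dense $G_\delta$ subset of $H^1(\mathbb R;V_{\mathbb C})$.*

By Corollary 1, this set is not the whole space.

## 6. Conclusions and discussion

The additive law of shifts holds for every Hermitian reduction considered here, but for indefinite signature it does not describe the whole interaction. A collision is uniformly bounded exactly when no causal rational curve has the polarizations as its residue directions. For the Lorentzian reduction this is an interpolation problem in the future tube, or equivalently a linear matrix inequality. Unlike the shifts, blow-up can require all $N$ solitons at once.

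For the Lorentzian reduction with $n\ge3$, which includes the three- and five-component models, blow-up exists but is exceptional, both among $N$-soliton solutions and in $H^1$. For $2\le k<n$ it occurs on an open set of two-soliton solutions.

We have not shown that blow-up for $2\le k<n$ is stable under general $H^1$ perturbations. Theorem 5 gives no bound as $t\to\infty$, and the long-time behaviour of the generic global solutions remains open.
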